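# Jodeit's theorem on locally compact groups: all exponents, weak type, and the size of the constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poissel proved that a continuous homomorphism of locally compact groups pushes forward compactly supported $L^p$–$L^q$ Fourier multipliers, for all $p,q$ simultaneously, if and only if it is open. We determine, for every homomorphism and every four exponents, when compactly supported $L^p$–$L^q$ multipliers are pushed forward to $L^r$–$L^s$ multipliers. For unimodular groups we prove a pointwise inequality between singular values. It extends the theorem to weak type $(1,1)$, to all symmetric quasi-Banach target spaces, and to multilinear multipliers. We also find the best constant up to a power of a doubling constant, and show that such a power is needed on $L^p$ for every $p\ne2$. This answers a question of Magyar, Stein and Wainger for all $p$.

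## 1. Introduction

Throughout, $\pi:G\to H$ is a continuous homomorphism of locally compact groups, and $|S|$ denotes left Haar measure. Exponents lie in $[1,\infty]$ unless stated otherwise.

Let $L^p(\widehat G)$ be the noncommutative $L^p$ space of the group von Neumann algebra $VN(G)$. Let $M^{p,q}(G)$ be the space of symbols of Fourier multipliers $L^p(\widehat G)\to L^q(\widehat G)$, with norm $\|\cdot\|_{p,q}$. The subspaces $M^{p,q}_K(G)$ and $M^{p,q}_c(G)$ consist of the symbols supported in $K$ and the compactly supported symbols. Definitions are recalled in §2.

### 1.1. Known results

Jodeit [J] proved that periodization maps $(p,q)$ multipliers supported in a fundamental cube of $\mathbb R^d$ to $(p,q)$ multipliers on $\mathbb T^d$. The most general extension we know is the following.

**Theorem (Poissel [P]).** *The homomorphism $\pi$ is open if and only if, for every compact $K\subset G$, there is $C_K$ such that $\|\pi_*m\|_{p,q}\le C_K\|m\|_{p,q}$ for all $p,q$ and all $m\in M_K^{p,q}(G)$.*

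The necessity is obtained there from the pair $(1,1)$. For quotient maps, the sufficiency at $(1,1)$ also follows from Spronk's averaging theorem [S, Theorem 3.6].

Three refinements have been studied in the commutative setting.

* Auscher and Carro [AC] proved weak type and maximal versions for $\mathbb R^d\to\mathbb T^d$.
* For the identity map of an abelian group, inclusions between the spaces $M^{p,q}$ are classical [H, Ga, Pr, CF]. The non-abelian results in [Pr, CF] concern convolution operators on $L^p(G)$, which is a different problem.
* Magyar, Stein and Wainger [MSW, Remark (1) after Proposition 2.1] asked whether the constant for $\mathbb R^d\to\mathbb T^d$ and $p=q$ can be taken independent of $d$, or equal to $1$. Kovrizhkin [K] showed that it grows exponentially for $p$ close to $1$ or $\infty$. To our knowledge, the case of $p$ close to $2$ was open.

### 1.2. New results

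**Theorem A.** *We have $\pi_*M_c^{p,q}(G)\subset M^{r,s}(H)$ if and only if at least one of the following holds:*

* (a) *$H$ is discrete;*
* (b) *$(r,s)=(1,\infty)$;*
* (c) *$G$ is not discrete and $p>q$;*
* (d) *$\pi$ is open and*
$$\frac1r-\frac1s\ge\frac1p-\frac1q,\qquad \min\Big(\frac1r,\frac1{s'}\Big)\ge\min\Big(\frac1p,\frac1{q'}\Big).\tag{1}$$

*In that case $\pi_*$ is bounded on $M^{p,q}_K(G)$ for every compact $K$. If $\pi$ is not open and $(r,s)\ne(1,\infty)$, then $\pi_*M_c^{p,q}(G)\cap M^{r,s}(H)=\{0\}$.*

Thus Jodeit's conclusion at any single pair with $p\le q$, other than $(1,\infty)$, already characterizes open homomorphisms. Taking $\pi=\mathrm{id}$ gives all inclusions between the spaces $M_c^{p,q}(G)$, for every locally compact group.

In Theorems B and C, both groups are unimodular, so that their Plancherel weights $\tau_G,\tau_H$ are traces. The singular values of $x\in VN(G)$ are
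$$\mu_t(x)=\inf\{\|ex\|:\ e\in VN(G)\text{ a projection},\ \tau_G(1-e)\le t\};$$
see [FK]. For symmetric quasi-Banach function spaces $E,Y$ on $(0,\infty)$, put $\|x\|_Y=\|\mu(x)\|_Y$. Write $\|m\|_{E\to Y}$ for the corresponding multiplier quasi-norm, computed on test functions.

For open $\pi$ and a compact symmetric neighbourhood $K$ of the identity of $G$, set
$$D=\frac{|K^6|}{|K|},\qquad \rho=\frac{|K|}{|\pi(K)|}.$$
Every compact subset of $G$ lies in such a $K$.

**Theorem B.** *Let $G,H$ be unimodular, $\pi$ open, and $K,D,\rho$ as above.*

1. *For every projection $e\in VN(G)$ there is a projection $e'\in VN(H)$ such that*
$$\tau_H(1-e')\le4D\rho\,\tau_G(1-e),\qquad \|e'\,\pi_*x\|\le3D\,\|ex\|$$
*for all $x\in VN(G)$ supported in $K$. In particular,*
$$\mu_{4D\rho t}(\pi_*x)\le3D\,\mu_t(x)\qquad(t>0).\tag{2}$$

2. *Let $E$ be a fully symmetric Banach function space and $Y$ any symmetric quasi-Banach function space. There is $C$ such that $\|\pi_*m\|_{E\to Y}\le C\|m\|_{E\to Y}$ for all $m\in VN(G)$ supported in $K$. For weak type $(1,1)$ one can take $C=12D^{5/2}\rho$.*

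3. *For a complex measure $m$ on $K\times\dots\times K$, let*
$$T_m(f_1,\dots,f_n)=\int f_1(g_1)\cdots f_n(g_n)\,\lambda(g_1\cdots g_n)\,dm,$$
*and let $\tilde m=(\pi\times\dots\times\pi)_*m$. For $E_1,\dots,E_n$ and $Y$ as in part 2, there is $C$ independent of $m$ such that*
$$\|T_{\tilde m}\|_{E_1\times\dots\times E_n\to Y}\le C\,\|T_m\|_{E_1\times\dots\times E_n\to Y}.$$

Openness is also necessary for the weak type statement (Remark 3.3). The proof in [P] uses duality and complex interpolation, which do not apply to targets such as $L^{1,\infty}$ or $L^q$ with $q<1$.

Inequality (2) is a Plancherel–Pólya inequality for distribution functions. For a bounded continuous $f$ on $\mathbb R$ with spectrum in $[-\frac12,\frac12]$, part 1 gives
$$\#\{n\in\mathbb Z:|f(n)|>18t\}\le24\,|\{|f|>t\}|.$$
Since $e'$ does not depend on $x$, for abelian groups such an inequality also holds for the maximal function of any countable family.

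**Theorem C.** *Under the hypotheses of Theorem B, let $p\le q$ and $\gamma=1-\frac1p+\frac1q$. Then*
$$D^{-2}\rho^\gamma\le\big\|\pi_*:M^{p,q}_{K^2}(G)\to M^{p,q}(H)\big\|\le D^2\rho^\gamma .$$

We do not claim that the exponent $2$ is optimal. However, some positive power of $D$ is needed in the upper bound, since small cubes in $\mathbb R^d$ have $\rho=1$ and $D=6^d$.

**Theorem D.** *Let $p\neq2$ and $0<\sigma<\frac12$. There is $c>1$ such that, for every $d$, some nonzero multiplier $m$ supported in $[-\sigma,\sigma]^d$ has a periodization satisfying*
$$\|m_{\rm per}\|_{M^{p,p}(\mathbb T^d)}\ge c^d\,\|m\|_{M^{p,p}(\mathbb R^d)}.$$

So the scalar Magyar–Stein–Wainger constant is independent of the dimension only for $p=2$.

## 2. Preliminaries

Let $A(G)$ be the Fourier algebra [E] and $A_c(G)$ its compactly supported part. We regard $A(G)$ and $VN(G)=A(G)^*$ as spaces of functionals on $A_c(G)$. A function $f$ acts by $u\mapsto\int fu$, and $\lambda(g)$ acts by $u\mapsto u(g)$. Thus $f\in L^1(G)$ is identified with $\lambda(f)$. Pointwise multiplication by $u\in A(G)$ is defined by $\langle u\cdot x,v\rangle=\langle x,uv\rangle$.

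Put $F_1=A(G)$, $F_\infty=VN(G)$, and $F_p=[VN(G),A(G)]_{1/p}$. The Fourier transform identifies $F_p$ isometrically with $L^p(\widehat G)$. We use the following standard facts; see [I1, I2, Ca] and [P, §3.2].

* $F_2=L^2(G)$.
* For $p<\infty$, $A_c(G)$ is dense in $F_p$, and $F_p^*=F_{p'}$ isometrically under a pairing extending $\int fg$.
* For $2\le p<\infty$, $F_p$ has Rademacher type $2$ [PX].

We also use reiteration for complex interpolation [Cw]. By interpolation, left translations are isometries of $F_p$, and $\|u\cdot f\|_{F_p}\le\|u\|_A\|f\|_{F_p}$. For $f\in A_c(G)$,
$$\|f\|_{F_p}\le\|f\|_A^{1/p}\|f\|_{VN}^{1/p'},\qquad\|f\|_{VN}\le\|f\|_{L^1}.\tag{3}$$

For compact sets $S,L$ with $|L|>0$, we use the cutoff
$$\chi_{S,L}=|L|^{-1}1_{SL}*1_{L^{-1}},\qquad\text{that is,}\qquad\chi_{S,L}(g)=|SL\cap gL|/|L|.$$
It takes values in $[0,1]$, equals $1$ on $S$, and is supported in $SLL^{-1}$. Moreover $\|\chi_{S,L}\|_A\le(|SL|/|L|)^{1/2}$.

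The multiplier with symbol $m$ is $f\mapsto f\cdot m$, and its norm is
$$\|m\|_{p,q}=\sup\{|\langle m,fg\rangle|:\ f,g\in A_c(G),\ \|f\|_{F_p}\le1,\ \|g\|_{F_{q'}}\le1\}.$$
The Bruhat test functions used in [P] give the same spaces and norms. Indeed, they approximate any element of $A_c(G)$ in $A$-norm with supports in a fixed compact set, and hence in every $F_p$.

We attach to $(p,q)$ and $(r,s)$ the points
$$(a,b)=(1/p,1/q'),\qquad(\tilde a,\tilde b)=(1/r,1/s').$$
The multiplier norm is symmetric in $a,b$. The condition $p\le q$ means $a+b\ge1$. Condition (1) means $\tilde a+\tilde b\ge a+b$ and $\min(\tilde a,\tilde b)\ge\min(a,b)$.

Let $m\in M_K^{p,q}(G)$ with $K$ compact, and let $\varphi\in A_c(G)$ equal $1$ near $K$. From $\langle m,f\rangle=\langle m,(f\varphi)\varphi\rangle$ we get
$$\|m\|_{VN}\le\|\varphi\|_{F_p}\|\varphi\|_{F_{q'}}\|m\|_{p,q}.\tag{4}$$
Since $\|\cdot\|_{p,q}$ is lower semicontinuous on $VN(G)$, it follows that $M_K^{p,q}(G)$ is a Banach space.

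For any $m\in VN(G)$ supported in $K$, the pushforward is defined by $\langle\pi_*m,f\rangle=\langle m,\varphi\,(f\circ\pi)\rangle$. It is supported in $\pi(K)$. The Fourier–Stieltjes norm of $f\circ\pi$ is at most $\|f\|_A$, so
$$\|\varphi\,(f\circ\pi)\|_A\le\|\varphi\|_A\|f\|_A,\qquad\|\pi_*m\|_{1,\infty}\le\|\pi_*m\|_{VN}\le\|\varphi\|_A\|m\|_{VN}.\tag{5}$$

**Lemma 2.1.** *If $m\in A_c(G)$ and $p\le q$, then multiplication by $m$ maps $F_p$ to $F_q$ with norm at most*
$$\|m\|_{L^\infty}^{2-2\max(a,b)}\,\|m\|_A^{|a-b|}\,\|m\|_{VN}^{a+b-1}.$$

*Proof.* Multiplication by $m$ is defined on $A(G)+VN(G)$. Its norm is at most $\|m\|_{L^\infty}$ at the point $(\frac12,\frac12)$, at most $\|m\|_A$ at $(1,0)$ and $(0,1)$, and at most $\|m\|_{VN}$ at $(1,1)$. If $a\ge b$, interpolate twice, using
$$(a,b)=(2-2a)(\tfrac12,\tfrac12)+(a-b)(1,0)+(a+b-1)(1,1).$$
If $a<b$, use $(0,1)$ in the same way. ∎

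**Lemma 2.2.** *If $p\le q$ and (1) holds, then $M_c^{p,q}(G)\subset M_c^{r,s}(G)$.*

*Proof.* By symmetry assume $a\ge b$. Let $m\in M_c^{p,q}(G)$, and let $\psi\in A_c(G)$ equal $1$ near its support.

If $b=0$, then $m=\psi\cdot m$ is a bounded functional on $C_r^*(G)$ with compact support. Hence $m\in A_c(G)$, and Lemma 2.1 applies.

Let $b>0$. The multiplier extends to bounded operators $T_0:F_p\to F_q$ and $T_1:F_{q'}\to F_{p'}$. By Lemma 2.1, multiplication by $\psi$ maps both $F_p$ and $F_{q'}$ boundedly into $F_{q'}$. By density, $T_0$ and $T_1$ both coincide with $f\mapsto T_1(\psi\cdot f)$ on their domains. We may therefore interpolate, and $m$ is a multiplier at every point of the segment from $(a,b)$ to $(b,a)$.

Take the point of this segment with $a_1=\min(a,\tilde a)$ and $b_1=a+b-a_1$. By (1), $a_1\le\tilde a$ and $b_1\le\tilde b$. Hence multiplication by $\psi$ maps $F_r$ to $F_{1/a_1}$ and $F_{s'}$ to $F_{1/b_1}$. The identity $\langle m,fg\rangle=\langle m,(\psi f)(\psi g)\rangle$ finishes the proof. ∎

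## 3. Open and non-open homomorphisms

Suppose first that $\pi$ is open, with kernel $N$. For a suitable Haar measure $\nu$ on $N$, Weil's formula gives
$$\pi_*f(\pi g)=\int_Nf(gn)\,d\nu(n),$$
and $\pi_*f=0$ outside $\pi(G)$. Write $\check f(h)=f(h^{-1})$.

The qualitative form of the next lemma is known [S, P]. We give a direct proof because we need the constant.

**Lemma 3.1.** *Let $\pi$ be open. Write $\varphi=\chi_{S,L}=1_{SL}*\zeta$, where $\zeta=|L|^{-1}1_{L^{-1}}$, and put*
$$B=\|\pi_*1_{SL}\|_{L^2}\,\|(\pi_*\zeta)^\vee\|_{L^2}<\infty.$$
*Then $Jf=\varphi\,(f\circ\pi)$ extends to $A(H)+VN(H)$, and*
$$\|J:F_t(H)\to F_t(G)\|\le\|\varphi\|_A^{1/t}B^{1/t'}\qquad(1\le t\le\infty).$$

*Proof.* Write $u\in A(G)$ as $u(g)=(\lambda(g)\xi\,|\,\eta)$ with $\|\xi\|\|\eta\|=\|u\|_A$. Put $X(g)=1_{SL}(g)\lambda(g)^{-1}\eta$ and $Z(g)=\zeta(g)\lambda(g)\xi$. Then
$$(\varphi u)(g)=\int_G\big(Z(k^{-1}g)\,\big|\,X(k)\big)\,dk.$$
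Pushforward preserves convolution, so
$$\pi_*(\varphi u)(h)=\int_H\big((\pi_*Z)^\vee(h^{-1}k)\,\big|\,\pi_*X(k)\big)\,dk.$$
This is a coefficient of a multiple of the regular representation of $H$. Pointwise, $\|\pi_*X\|\le\|\eta\|\,\pi_*1_{SL}$ and $\|\pi_*Z\|\le\|\xi\|\,\pi_*\zeta$. Hence $\|\pi_*(\varphi u)\|_A\le B\|u\|_A$.

The formula $\langle Jf,u\rangle=\langle f,\pi_*(\varphi u)\rangle$ now extends $J$ and proves the case $t=\infty$. The case $t=1$ is (5), and the rest follows by interpolation. ∎

As in [P, §4.1], if $S$ is a neighbourhood of $\operatorname{supp}m$, then $\langle\pi_*m,fg\rangle=\langle m,Jf\,Jg\rangle$. Therefore
$$\|\pi_*m\|_{p,q}\le\|\varphi\|_A^{1/p+1/q'}B^{1/p'+1/q}\,\|m\|_{p,q}.\tag{6}$$

**Proposition 3.2.** *Suppose $\pi$ is not open and $(r,s)\ne(1,\infty)$. If $m\in VN(G)$ has compact support and $\pi_*m\in M^{r,s}(H)$, then $\pi_*m=0$.*

*Proof.* First, $\pi$ maps compact sets to null sets. Otherwise, a finite covering by translates gives $|\pi(V)|>0$ for every compact neighbourhood $V$ of the identity. By Steinhaus' theorem $\pi(VV^{-1})$ is then a neighbourhood of the identity, so $\pi$ is open.

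Fix compact neighbourhoods $S$ of $\operatorname{supp}m$ and $V$ of the identity of $G$. Cover $SV$ by $n$ left translates of $V$. For a compact neighbourhood $U$ of the identity of $H$, put $L=\pi(V)U$ and $\chi_U=\chi_{\pi(S),L}$. Then $|\pi(S)L|\le n|L|$, so $\|\chi_U\|_A\le\sqrt n$ uniformly in $U$.

The support of $\chi_U$ lies in $\pi(SV)UU^{-1}\pi(V)^{-1}$. As $U$ shrinks, this set eventually lies in any given open neighbourhood of the compact null set $\pi(SVV^{-1})$. Hence $\|\chi_U\|_{L^1}\to0$.

Since $\chi_U\circ\pi=1$ on $S$, (3) gives, for $f\in A_c(H)$,
$$|\langle\pi_*m,f\rangle|=|\langle\pi_*m,(f\chi_U)\chi_U\rangle|\le n\,\|\pi_*m\|_{r,s}\|f\|_A\|\chi_U\|_{L^1}^{1/r'+1/s}.$$
The last exponent is positive, so the right side tends to $0$. ∎

**Remark 3.3.** Let $H$ be unimodular and $\pi$ not open. Suppose $y=\pi_*m$ is of weak type $(p,q)$ with $q<\infty$. Applying the multiplier to a cutoff gives $\mu(y)\in L^{q,\infty}\cap L^\infty\subset L^{2q}$. Thus $\|y\|_{1,2q}\le\|y\|_{F_{2q}}<\infty$, and $y=0$ by Proposition 3.2.

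## 4. Proof of Theorem A

The test functions below adapt the classical scaling and random sign examples.

**Lemma 4.1.** *Let $W$ be a neighbourhood of the identity in a non-discrete locally compact group. There are a constant $\kappa$ and compact symmetric neighbourhoods $U\subset W$ of the identity, of arbitrarily small measure, with $|U^4|\le\kappa|U|$.*

*Proof.* If the group is totally disconnected, use small compact open subgroups (van Dantzig's theorem).

Otherwise, shrink $W$ so that it is open and does not contain the identity component. The Gleason–Yamabe theorem [T] gives an open subgroup $G'$ and a compact normal subgroup $C\subset W$ of $G'$ such that $G'/C$ is a Lie group. The subgroup $C$ is not open, so $G'/C$ has positive dimension. Take for $U$ the preimages of small closed balls about the identity, for a left invariant Riemannian metric. ∎

For such $U$, put $\delta=|U|$ and $\beta=\delta^{-1}1_U*1_U$. Then $0\le\beta\le1$, $\operatorname{supp}\beta\subset U^2$, $\|\beta\|_A\le1$ and $\int\beta=\delta$. By (3) and Hölder's inequality,
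$$\|\beta\|_{F_t}\le\delta^{1/t'},\qquad\int\beta^j\ge\kappa^{1-j}\delta\quad(j=2,3).\tag{7}$$

The next lemma extends a theorem of Hörmander [H].

**Lemma 4.2.** *If $G$ is not discrete and $p>q$, then $M_c^{p,q}(G)=\{0\}$.*

*Proof.* Let $m\in M_c^{p,q}(G)$, $\psi\in A_c(G)$ and $\varepsilon>0$. By continuity of right translation in $A(G)$, we can choose $W$ so that $\|\psi*h-\psi\|_A\le\varepsilon$ for every probability density $h$ supported in $W^2$.

Take $h=\beta^2/\int\beta^2$. By (7) and left invariance,
$$|\langle m,\psi*h\rangle|\le\int|\psi(g)|\,|\langle m,h(g^{-1}\cdot)\rangle|\,dg\le\kappa\,\|\psi\|_{L^1}\|m\|_{p,q}\,\delta^{1/q-1/p}.$$
Letting $\delta\to0$ gives $|\langle m,\psi\rangle|\le\varepsilon\|m\|_{VN}$. Hence $m=0$. ∎

**Sufficiency.** In case (a), $\pi_*m$ is finitely supported, and point evaluations are bounded on every $F_t(H)$. Case (b) follows from (4) and (5). Case (c) is Lemma 4.2. In case (d) with $p\le q$, combine (6) with Lemma 2.2 on $H$. In case (d) with $p>q$, either (c) holds, or $G$ is discrete and openness gives (a).

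Whenever the inclusion holds, $\pi_*:M_K^{p,q}(G)\to M^{r,s}_{\pi(K)}(H)$ has closed graph by (4) and (5), so it is bounded. The last sentence of the theorem follows from Proposition 3.2.

**Necessity.** Assume that the inclusion holds and that (a), (b), (c) all fail. Then $p\le q$ or $G$ is discrete, so $A_c(G)\subset M_c^{p,q}(G)$. A nonzero nonnegative function has nonzero pushforward, so $\pi$ is open by Proposition 3.2. Since $H$ is not discrete, neither is $G$. Hence $p\le q$. It remains to prove (1).

Fix a compact neighbourhood $S$ of the identity of $G$. Let $\varphi=\chi_{S,S}$, and let $J$ be as in Lemma 3.1. The continuous function $w=\pi_*\varphi$ has a positive minimum on the compact neighbourhood $\Omega=\pi(S)$. For $f\in A_c(H)$ we have $\pi_*Jf=wf$, and $Jf$ is supported in a fixed compact set. Boundedness of $\pi_*$ and Lemmas 2.1 and 3.1 give
$$\|wf\|_{r,s}\lesssim\|f\|_{L^\infty}^{2-2\max(a,b)}\|f\|_A^{|a-b|}\|f\|_{VN}^{a+b-1}.\tag{8}$$

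Choose a compact neighbourhood $W$ of the identity of $H$ with $W^3\subset\Omega$. Take $U,\delta,\beta$ as above, with $\delta\le1$. The implicit constants below do not depend on $\delta$.

*The first inequality.* By (7) and (8),
$$\delta\lesssim\int w\beta^3\le\|w\beta\|_{r,s}\|\beta\|_{F_r}\|\beta\|_{F_{s'}}\lesssim\delta^{a+b-1}\,\delta^{2-\tilde a-\tilde b}.$$
Letting $\delta\to0$ gives $\tilde a+\tilde b\ge a+b$.

*The second inequality.* Choose a maximal family $h_1,\dots,h_n\in W$ such that the sets $h_iU^2$ are pairwise disjoint. These sets lie in $\Omega$, and the sets $h_iU^4$ cover $W$. Hence $n\approx\delta^{-1}$. For signs $\epsilon_i$, put
$$v=\sum_i\epsilon_i\beta(h_i^{-1}\cdot)=\delta^{-1}\Big(\sum_i\epsilon_i1_{h_iU}\Big)*1_U .$$
Then
$$\|v\|_{L^\infty}\le1,\qquad\int v^2\gtrsim1,\qquad\|v\|_A\le\sqrt n\lesssim\delta^{-1/2}.$$

Fix $2\le t<\infty$. Since $F_t$ has type $2$, some choice of signs gives
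$$\|v\|_{F_t}\lesssim\sqrt n\,\delta^{1/t'}\lesssim\delta^{1/2-1/t}.$$
Fix $\psi\in A_c(H)$ equal to $1$ on $\Omega$. For $f\in A(H)$,
$$\Big|\int vf\Big|=\Big|\int v\,f\psi\Big|\le\|v\|_{F_t}\|\psi\|_{F_{t'}}\|f\|_A.$$
So $\|v\|_{VN}\lesssim\delta^{1/2-1/t}$ as well.

Put $\theta=\min(\tilde a,\tilde b)$. By (8) and (3),
$$\|wv\|_{r,s}\lesssim\delta^{\min(a,b)-1/2-1/t},\qquad\|v\|_{F_{1/\theta}}\lesssim\delta^{1/2-\theta-1/t}.$$
Test $wv$ on the product $v\psi$, with $v$ measured in $F_{1/\theta}$:
$$1\lesssim\int wv^2\psi\lesssim\|wv\|_{r,s}\|v\|_{F_{1/\theta}}\lesssim\delta^{\min(a,b)-\theta-2/t}.$$
Letting $\delta\to0$ and then $t\to\infty$ gives $\theta\ge\min(a,b)$. This proves Theorem A. ∎

## 5. Proofs of Theorems B and C

In this section $G,H$ are unimodular and $\pi$ is open. Put $M=\pi(K)$ and $w_j=\pi_*1_{K^j}$, so that $w_j(\pi g)=\nu(g^{-1}K^j\cap N)$. Write $P_S$ for the orthogonal projection onto $L^2(S)$.

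**Lemma 5.1.** *We have $w_j\le D\rho$ for $j\le5$. For $j\le4$, we have $w_{j+2}\ge\rho$ on $M^j$, and $|M^j|\le D|M|$.*

*Proof.* For $k\in K$ we have $g^{-1}K^5\subset(kg)^{-1}K^6$. Thus $w_6\ge w_5(\pi g)$ on $M\pi(g)$. Integration gives $w_5(\pi g)|M|\le|K^6|$, which proves the first claim.

Next, $w_1\le\nu(K^2\cap N)$ on $M$, so $\rho\le\nu(K^2\cap N)$. If $g\in K^j$, then $g^{-1}K^{j+2}\supset K^2$, which proves the second claim. Integrating it gives $\rho|M^j|\le|K^{j+2}|\le D|K|$, which is the third. ∎

**Lemma 5.2.** *Let $x\in VN(G)$ be supported in $K$, and let $\xi\in L^2(S)$ with $S$ compact. Then $x\xi\in L^2(KS)$ and $\pi_*(x\xi)=(\pi_*x)(\pi_*\xi)$.*

*Proof.* By Cauchy–Schwarz, $\pi_*:L^2(S')\to L^2(H)$ has norm at most $\|\pi_*1_{S'}\|_{L^\infty}^{1/2}$ for compact $S'$. Fix $\varphi\in A_c(G)$ and consider the two assertions
$$(\varphi\cdot x)\xi\in L^2\big((\operatorname{supp}\varphi)S\big),\qquad\pi_*\big((\varphi\cdot x)\xi\big)=\pi_*(\varphi\cdot x)\,\pi_*\xi .$$
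The elements $x\in VN(G)$ satisfying them form a weak-$*$ closed subspace. It contains every $\lambda(g)$, so it is all of $VN(G)$. Now take $\varphi=1$ near $K$, with support shrinking to $K$. ∎

### 5.1. Proof of Theorem B, part 1

We may assume $t=\tau_G(1-e)<\infty$. We replace $1-e$ by a finite-dimensional space of compactly supported functions, push that space forward, and average it into $VN(H)$. The first step counts eigenvalues of a concentration operator, as in Landau's work [L]. The last is in the spirit of local Fourier–Schur transference [PST].

*Step 1: localization.* Write $1-e=\lambda(f)$ with $f\in L^2(G)$ and $\|f\|_{L^2}^2=t$. The operator $(1-e)P_{K^5}$ has kernel $f(gk^{-1})1_{K^5}(k)$. Therefore the positive contraction $P_{K^5}(1-e)P_{K^5}$ has trace $|K^5|t$.

Let $V\subset L^2(K^5)$ be spanned by its eigenvectors with eigenvalue greater than $\frac12$. Then
$$\dim V\le2|K^5|t,\qquad\operatorname{dist}(\xi,V)^2\le2\|e\xi\|^2\quad(\xi\in L^2(K^5)).\tag{9}$$

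*Step 2: pushforward.* By Lemma 5.1, the map $Q=P_M\pi_*:L^2(K^5)\to L^2(M)$ has norm at most $(D\rho)^{1/2}$. Let $R$ be the orthogonal projection of $L^2(H)$ onto $L^2(M)\ominus QV$.

Let $x$ be supported in $K$ and put $y=\pi_*x$. The operator $y^*$ is supported in $M^{-1}=M$, so it maps $L^2(M)$ into $L^2(M^2)$. Hence
$$Ry=P_M\,Ry\,P_{M^2}.\tag{10}$$

Given $\eta\in L^2(M^2)$, put $\xi=1_{K^4}\,\big((\eta/w_4)\circ\pi\big)$, where $\eta/w_4$ is zero outside $M^2$. Then $\pi_*\xi=\eta$, and
$$\|\xi\|^2=\int_{M^2}|\eta|^2/w_4\le\|\eta\|^2/\rho.$$
By Lemma 5.2, $x\xi\in L^2(K^5)$ and $Ry\eta=RQx\xi$. Since $RQ$ vanishes on $V$, (9) gives $\|Ry\eta\|\le(2D\rho)^{1/2}\|ex\xi\|$. Thus
$$\|Ry\|\le\sqrt{2D}\,\|ex\|.\tag{11}$$

*Step 3: averaging.* Let $U_h\eta(k)=\eta(kh)$. These unitaries commute with $VN(H)$, and for compact $S\subset H$,
$$\int_H\|P_SU_h^*\eta\|^2\,dh=|S|\,\|\eta\|^2.\tag{12}$$
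Define the weak integral
$$z=\frac1{|M|}\int_HU_h(P_M-R)U_h^*\,dh .$$
By (12), $0\le z\le1$ and $1-z=|M|^{-1}\int U_hRU_h^*\,dh$.

Let $(v_i)$ be an orthonormal basis of $QV$. The kernel of $z$ at $(k,l)$ is $|M|^{-1}\sum_i\int v_i(kh)\overline{v_i(lh)}\,dh$. Hence $z=|M|^{-1}\sum_i\lambda(v_i)\lambda(v_i)^*$ belongs to $VN(H)$, and
$$\tau_H(z)=\frac{\dim QV}{|M|}\le2D\rho\,t.$$

For $\eta_1,\eta_2\in L^2(H)$, (10), Cauchy–Schwarz and (12) give
$$\begin{aligned}\big|\big((1-z)y\eta_1\,\big|\,\eta_2\big)\big|&\le\frac{\|Ry\|}{|M|}\int_H\|P_{M^2}U_h^*\eta_1\|\,\|P_MU_h^*\eta_2\|\,dh\\&\le\Big(\frac{|M^2|}{|M|}\Big)^{1/2}\|Ry\|\,\|\eta_1\|\,\|\eta_2\|.\end{aligned}$$
By (11) and Lemma 5.1, $\|(1-z)y\|\le\sqrt2\,D\|ex\|$.

Finally, let $e'=1_{[0,1/2]}(z)$, which does not depend on $x$. Then
$$\tau_H(1-e')\le2\tau_H(z)\le4D\rho\,t,\qquad\|e'y\|\le2\|(1-z)y\|\le3D\|ex\|.$$
Taking the infimum over $e$ gives (2). ∎

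### 5.2. Proof of Theorem B, parts 2 and 3

Apply Lemma 3.1 with $\varphi=\chi_{K^3,K}$, which equals $1$ near $K^2$. By Lemma 5.1, $\|w_j\|_{L^2}^2\le D\rho|K^j|$ for $j\le5$. Hence
$$\|\varphi\|_A\le D^{1/2},\qquad B=|K|^{-1}\|w_4\|_{L^2}\|w_1\|_{L^2}\le D^{3/2}\rho.\tag{13}$$

The $K$-functional of the couple $(F_1,F_\infty)$ is $\int_0^t\mu_s\,ds$ [FK]. Since $J$ is bounded on both spaces and $E$ is fully symmetric, $\|Jf\|_E\le C_1\|f\|_E$.

Dilations are bounded on every symmetric quasi-Banach function space. So (2) gives $\|\pi_*x\|_Y\le C_2\|x\|_Y$ for $x$ supported in $K$.

For $f\in A_c(H)$ we have $f\cdot\pi_*m=\pi_*(Jf\cdot m)$, and $Jf\cdot m$ is supported in $K$. Part 2 follows with $C=C_1C_2$. For $E=L^1$ and $Y=L^{1,\infty}$ we can take $C_1=D^{1/2}$ and $C_2=12D^2\rho$.

For part 3, note that
$$T_{\tilde m}(f_1,\dots,f_n)=\pi_*T_m(Jf_1,\dots,Jf_n).$$
The operator $T_m(Jf_1,\dots,Jf_n)$ is supported in $K^n\subset G$. Apply (2) with $K^n$ in place of $K$, together with the boundedness of $J$ on each $E_i$. ∎

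### 5.3. Proof of Theorem C

Here $\gamma=1/p'+1/q\in[0,1]$. By (6) and (13), the norm is at most $D^{1+\gamma}\rho^\gamma\le D^2\rho^\gamma$.

For the lower bound take $m=|K|^{-1}1_K*1_K$, which is supported in $K^2$. We have $\|m\|_{L^\infty}\le\|m\|_A\le1$ and $\|m\|_{VN}\le|K|$. Lemma 2.1 gives $\|m\|_{p,q}\le|K|^{1-\gamma}$.

Let $\psi=\chi_{M^2,M}$. By Lemma 5.1, $\|\psi\|_A\le D^{1/2}$ and $\|\psi\|_{L^1}=|M^3|\le D|M|$. So (3) gives $\|\psi\|_{F_t}\le D|M|^{1/t'}$ for all $t$. Therefore
$$|K|=\langle\pi_*m,\psi^2\rangle\le D^2|M|^\gamma\|\pi_*m\|_{p,q},$$
and $\|\pi_*m\|_{p,q}\ge D^{-2}\rho^\gamma\|m\|_{p,q}$. ∎

## 6. Proof of Theorem D

Write $\mathcal N(k)$ for the norm of convolution by $k$ on $L^p$ of the relevant abelian group. It is unchanged when $p$ is replaced by $p'$, and it is multiplicative under tensor products. So we may assume $1\le p<2$ and $d=1$.

If $m=\widehat{\mathcal K}$, then $m_{\rm per}$ has convolution kernel $\mathcal K|_{\mathbb Z}$. It therefore suffices to find $\mathcal K\in L^1(\mathbb R)$, with spectrum in $[-\sigma,\sigma]$, such that $\mathcal N(\mathcal K|_{\mathbb Z})>\mathcal N(\mathcal K)$.

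Let $\mathbf e(x)=\exp(2\pi ix)$ and $k=1+\mathbf e$ on $\mathbb T=\mathbb R/\mathbb Z$. Convolution by $k$ is the projection $P$ onto the span of $1$ and $\mathbf e$. Put $c_0=\mathcal N(k)\ge1$. Fix an integer $n\ge2/\sigma$, and define measures on $\mathbb T$ by
$$\omega_\theta=\frac1n\sum_{j=0}^{n-1}k(\theta+j/n)\,\delta_{\theta+j/n}.$$
Their average over $\theta\in\mathbb T$ is $k(x)\,dx$.

**Step 1: $\mathcal N(\omega_\theta)>c_0$ for some $\theta$.**

For $p=1$, the function $\mathcal N(\omega_\theta)=\frac1n\sum_j|k(\theta+j/n)|$ has mean $c_0$. It is not constant, because exactly one summand has a corner at $\theta=\frac12$. This proves the claim for $p=1$.

Let $1<p<2$. Since $P$ has finite rank and $L^p$ is reflexive, there is $f\ne0$ with $\|Pf\|_p=c_0\|f\|_p$. We may assume that both coefficients of $g=Pf$ are nonzero. This is automatic if $c_0>1$, and if $c_0=1$ we take $f=1-\mathbf e$.

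Translations and the isometry $f(x)\mapsto\mathbf e(x)f(-x)$ commute with $P$. After rescaling we may thus assume $g=1-\beta\mathbf e$ with $0<\beta\le1$. Put $h=|g|^{p-2}g$. Then
$$\|f\|_p\|Ph\|_{p'}\ge\Big|\int f\,\overline{Ph}\Big|=\int g\bar h=\|g\|_p\|h\|_{p'},$$
so $\|Ph\|_{p'}=c_0\|h\|_{p'}$.

Suppose $\mathcal N(\omega_\theta)\le c_0$ for all $\theta$. Since $Ph=\int\omega_\theta*h\,d\theta$, strict convexity of $L^{p'}$ forces $\omega_\theta*h=Ph$ for all $\theta$. Now $\widehat{\omega_\theta}(-n)=\mathbf e(n\theta)\ne0$ and $\widehat{Ph}(-n)=0$. Hence $\hat h(-n)=0$.

To see that this is false, put $s=1-p/2\in(0,\frac12)$ and write $(1-\beta z)^{-s}=\sum_{i\ge0}b_iz^i$. The $b_i$ are positive and square summable. They are strictly decreasing, since $b_{i+1}/b_i=\beta(s+i)/(i+1)<1$. The Fourier coefficient of $|g|^{p-2}=|(1-\beta\mathbf e)^{-s}|^2$ at $\pm j$ is $a_j=\sum_ib_ib_{i+j}$. Thus the $a_j$ are also positive and strictly decreasing, and
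$$\hat h(-n)=a_n-\beta a_{n+1}>0.$$
This contradiction proves Step 1.

**Step 2: extension to $\mathbb R$ without loss.**

This step is a classical extension theorem [J, FG], whose proof we include. Let $\alpha(x)=(\sin\pi x/\pi x)^2$ and $\phi=\alpha*\alpha$. Both are nonnegative, and the integer translates of each sum to $1$. The spectrum of $\phi$ is $[-1,1]$.

Let $k_\theta=k(\theta+\cdot)$, regarded as a periodic function on $\mathbb R$. We claim $\mathcal N(k_\theta\phi)\le c_0$. For $f,g\in C_c(\mathbb R)$ and $u\in\mathbb R$, put
$$f_u(x)=\sum_{l\in\mathbb Z}\alpha(x+l-u)f(x+l),\qquad g_u(y)=\sum_{l\in\mathbb Z}\alpha(y+l+u)g(y+l).$$
Since $\phi(x+y)=\int\alpha(x-u)\alpha(y+u)\,du$,
$$\iint_{\mathbb R^2}(k_\theta\phi)(x+y)f(x)g(y)\,dx\,dy=\int_{\mathbb R}\iint_{\mathbb T^2}k_\theta(x+y)f_u(x)g_u(y)\,dx\,dy\,du .$$
By Jensen's inequality, $(u,x)\mapsto f_u(x)$ has norm at most $\|f\|_p$ in $L^p(\mathbb R\times\mathbb T)$. The same holds for $g$ with $p'$. Hölder's inequality bounds the right side by $c_0\|f\|_p\|g\|_{p'}$, which proves the claim.

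**Step 3: conclusion.**

Take $\theta$ from Step 1 and put $\mathcal K(x)=n^{-1}(k_\theta\phi)(x/n)$. Its spectrum lies in $[-1/n,2/n]\subset[-\sigma,\sigma]$. By Step 2 and dilation invariance, $\mathcal N(\mathcal K)\le c_0$.

The periodization of $\mathcal K|_{\mathbb Z}\in\ell^1$ modulo $n$ is the function on $\mathbb Z/n\mathbb Z$ given by
$$\kappa(j)=\sum_l\mathcal K(j+ln)=n^{-1}k(\theta+j/n).$$
Testing on long truncations of periodic sequences gives $\mathcal N(\kappa)\le\mathcal N(\mathcal K|_{\mathbb Z})$. Decomposing $\mathbb T$ into cosets of its subgroup of order $n$ gives $\mathcal N(\omega_\theta)\le\mathcal N(\kappa)$. Hence
$$\mathcal N(\mathcal K|_{\mathbb Z})\ge\mathcal N(\omega_\theta)>c_0\ge\mathcal N(\mathcal K).$$
Tensor powers of $\widehat{\mathcal K}$ prove the theorem, with $c=\mathcal N(\mathcal K|_{\mathbb Z})/\mathcal N(\mathcal K)$. ∎

## References

[AC] P. Auscher, M. J. Carro, On relations between operators on $\mathbb R^N$, $\mathbb T^N$ and $\mathbb Z^N$, *Studia Math.* 101 (1992), 165–182.

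[Ca] M. Caspers, The $L^p$-Fourier transform on locally compact quantum groups, *J. Operator Theory* 69 (2013), 161–193.

[CF] M. G. Cowling, J. J. F. Fournier, Inclusions and noninclusion of spaces of convolution operators, *Trans. Amer. Math. Soc.* 221 (1976), 59–95.

[Cw] M. Cwikel, Complex interpolation spaces, a discrete definition and reiteration, *Indiana Univ. Math. J.* 27 (1978), 1005–1009.

[E] P. Eymard, L'algèbre de Fourier d'un groupe localement compact, *Bull. Soc. Math. France* 92 (1964), 181–236.

[FG] A. Figà-Talamanca, G. I. Gaudry, Extensions of multipliers, *Boll. Un. Mat. Ital.* (4) 3 (1970).

[FK] T. Fack, H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, *Pacific J. Math.* 123 (1986), 269–300.

[Ga] G. I. Gaudry, Bad behavior and inclusion results for multipliers of type $(p,q)$, *Pacific J. Math.* 35 (1970).

[H] L. Hörmander, Estimates for translation invariant operators in $L^p$ spaces, *Acta Math.* 104 (1960), 93–140.

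[I1] H. Izumi, Constructions of non-commutative $L^p$-spaces with a complex parameter arising from modular actions, *Internat. J. Math.* 8 (1997), 1029–1066.

[I2] H. Izumi, Natural bilinear forms, natural sesquilinear forms and the associated duality on non-commutative $L^p$-spaces, *Internat. J. Math.* 9 (1998), 975–1039.

[J] M. Jodeit Jr., Restrictions and extensions of Fourier multipliers, *Studia Math.* 34 (1970), 215–226.

[K] O. Kovrizhkin, On the norms of discrete analogues of convolution operators, *Proc. Amer. Math. Soc.* 140 (2012).

[L] H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, *Acta Math.* 117 (1967), 37–52.

[MSW] A. Magyar, E. M. Stein, S. Wainger, Discrete analogues in harmonic analysis: spherical averages, *Ann. of Math.* 155 (2002), 189–208.

[P] P. Poissel, On a theorem of M. Jodeit Jr. on pushforwards of Fourier multipliers, arXiv preprint, March 2026.

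[Pr] J. F. Price, Some strict inclusions between spaces of $L^p$-multipliers, *Trans. Amer. Math. Soc.* 152 (1970), 321–330.

[PST] J. Parcet, M. de la Salle, E. Tablate, The local geometry of idempotent Schur multipliers, *Forum Math. Pi* 13 (2025), e14.

[PX] G. Pisier, Q. Xu, Non-commutative $L^p$-spaces, in *Handbook of the Geometry of Banach Spaces*, Vol. 2, North-Holland, 2003, 1459–1517.

[S] N. Spronk, Operator space structure on Feichtinger's Segal algebra, *J. Funct. Anal.* 248 (2007); arXiv:math/0607299.

[T] T. Tao, *Hilbert's Fifth Problem and Related Topics*, Grad. Stud. Math. 153, Amer. Math. Soc., 2014.
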